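\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\krn}{{\rm ker}\,}
\newcommand{\Spec}{{\rm Spec}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{A converse to the Structure Theorem for fundamental derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a field $k$ of characteristic zero, a locally nilpotent derivation of an affine $k$-domain is fundamental if it comes from an action of $SL_2(k)$. Freudenburg's Structure Theorem says that the kernel is then a finitely generated graded ring whose truncations are the image ideals. We prove two converse statements.
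(1) The Recognition Theorem ({\it Theorem\,\ref{main}}) shows that these conditions characterize fundamental derivations on every affine UFD satisfying Serre's condition $(S_3)$, and in particular on every polynomial ring. If the UFD has rational singularities then, apart from one exceptional case, the first two image ideals suffice.
(2) The Realization Theorem ({\it Theorem\,\ref{realization}}) determines, in all dimensions, which graded rings are kernels of fundamental derivations of affine UFDs.
We also show that the Recognition Theorem fails if either factoriality or $(S_3)$ is omitted.
\end{abstract}

\maketitle

\section{Introduction}
Fix a ground field $k$ of characteristic zero. Let $D$ be a nonzero locally nilpotent derivation of an affine $k$-domain $B$, with kernel $A$ and image ideals $I_n=A\cap D^nB$. One calls $D$ fundamental if its $\G_a$-action is the restriction of an $SL_2(k)$-action to a maximal unipotent subgroup. The central part of Freudenburg's Structure Theorem for Fundamental Derivations is the following.

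\begin{theorem}\label{structure} {\rm (\cite{F}, Theorem 3.4(a),(b))} If $D$ is fundamental, then $A$ is affine and has an $\N$-grading such that $I_n=\bigoplus_{i\ge n}A_i$ for every $n\ge 0$.
\end{theorem}

Freudenburg deduces necessary conditions for a derivation to be fundamental (\cite{F}, Corollary 3.9). Andrist, Draisma, Freudenburg, Huang and Kutzschebauch \cite{ADFHK} extended the description of the image ideals to non-affine domains. The criteria for the existence of an $SL_2(k)$-action in \cite{AL} and \cite{ADFHK} require that the opposite derivation be given in advance. We know of no earlier sufficient condition stated in terms of the kernel of $D$ and its image ideals.

The Recognition Theorem ({\it Theorem\,\ref{main}}) turns {\it Theorem\,\ref{structure}} into an equivalence.
\begin{quotation}
{\it Suppose that $B$ is a UFD satisfying $(S_3)$, for example, a polynomial ring. Then $D$ is fundamental if and only if $A$ is affine and has an $\N$-grading such that $I_n=\bigoplus_{i\ge n}A_i$ for every $n\ge 0$.}
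\end{quotation}
No grading of $B$ is assumed here. When $B$ has rational singularities it is enough to check $n=1$ and $n=2$, unless $A=A_0[x]$ with $x\in A_1$. The $SL_2(k)$-action obtained is unique up to conjugation ({\it Proposition\,\ref{conjugacy}}). The Realization Theorem ({\it Theorem\,\ref{realization}}) lists the graded rings which occur as kernels in the factorial case. As a by-product we obtain the list of smooth factorial $SL_2$-threefolds requested in \cite{F}, Question 9.6; see \cite{Popov,Arzhantsev} for the general theory of normal $SL_2$-threefolds.

It is natural to hope for the converse without any hypothesis on $B$. {\it Section\,\ref{examples}} shows that this is false: there is a counterexample which is a smooth surface, and another which is a UFD. It also shows that, on polynomial rings, the condition on $I_2$ is needed, and that no fixed finite number of image ideals suffices in the exceptional case.

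The proof starts from the familiar description of a $\G_a$-action by a torsor over an open subset of $\Spec (A)$. The problem is to show that the class of this torsor is homogeneous of degree $-2$. Over the fraction field of $A_0$ this follows from Mumford's vanishing theorem and a fixed point argument. What remains is an $A_0$-torsion class. It vanishes under $(S_3)$, and it is the source of the factorial counterexample.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}
\subsection{Locally Nilpotent Derivations}
Our notation is that of \cite{F}, and the following facts are in \cite{Book}. Let $B$ be a $k$-domain, $D\in {\rm LND}(B)$ and $A=\krn D$. The ring $A$ is factorially closed in $B$. So $A$ contains the units of $B$, and if $B$ is a UFD, then $A$ is a UFD whose prime elements remain prime in $B$. If $Dr=f\in A\setminus\{0\}$, then $B_f=A_f[r/f]\cong A_f^{[1]}$. We write $\deg_D$ for the degree function of $D$ and $\mathcal{F}_n=\krn D^{n+1}$, so that $D^n$ identifies $\mathcal{F}_n/\mathcal{F}_{n-1}$ with $I_n$. For $b\in\mathcal{F}_n$ and $b'\in\mathcal{F}_m$ we have:
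\begin{equation}\label{product}
D^{n+m}(bb')={\textstyle\binom{n+m}{n}}\,D^nb\,D^mb'
\end{equation}
For a graded module $M$ set $M_{\ge n}=\bigoplus_{i\ge n}M_i$, and write $A_+=A_{\ge 1}$.

\begin{definition} An $\N$-grading of $A$ is {\bf adapted} to $D$ if $I_n=A_{\ge n}$ for all $n\ge 0$.
\end{definition}

\begin{lemma}\label{generators} Suppose that $A$ has an adapted grading, $A=A_0[f_1,\hdots ,f_m]$ with $f_i\in A_{n_i}$, and $D^{n_i}h_i=f_i$. Then the elements $D^jh_i$ generate $B$ over $A_0$.
\end{lemma}

\begin{proof} Let $B'$ be the subalgebra they generate. By (\ref{product}), every monomial in the $f_i$ of degree at least $n$ lies in $D^nB'$. So for each $b\in\mathcal{F}_n$ there is $b'\in B'$ with $D^n(b-b')=0$. Now use induction on $n$.
\end{proof}

\subsection{Fundamental Pairs}
A pair $(D,U)\in {\rm LND}(B)^2$ is a {\bf fundamental pair} if $B$ has a $\Z$-grading for which $D$ and $U$ have degrees $2$ and $-2$, and $[D,U]$ acts on $B_n$ as multiplication by $n$. This is the {\bf induced} grading. Such pairs correspond to $SL_2(k)$-actions, and $D$ is {\bf fundamental} if it belongs to one. In this case $B$ is a sum of finite-dimensional $\mathfrak{sl}_2$-modules, and the induced grading of $A$ is adapted, whether or not $B$ is affine \cite{ADFHK}.

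Let $M$ be a finite-dimensional $\mathfrak{sl}_2$-module and $N$ a sum of such modules. Considering highest weight vectors in ${\rm Hom}_k(M,N)$ gives:
\begin{quotation}
$(*)$ A linear map $M\to N$ of degree $j$ which commutes with $D$ is zero if $j<0$, and commutes with $U$ if $j=0$.
\end{quotation}
The next two statements are formal consequences of $(*)$. They are versions of classical results of Morozov and Kostant; see \cite{AK}, Section 19, for the Tannakian point of view.

\begin{lemma}\label{morozov} Let $B$ be a $\Z$-graded $k$-domain and let $D\in {\rm LND}(B)$ be homogeneous of degree $2$. If the grading restricts to an adapted grading of $A$, then it is induced by exactly one fundamental pair $(D,U)$.
\end{lemma}

\begin{proof} Choose a basis of each $A_n$, and for each basis element $f$ choose $h\in B_{-n}$ with $D^nh=f$. The elements $D^jh$, $0\le j\le n$, form a basis of $B$, because $D^l$ maps those with $\deg_D=l$ bijectively to a basis of $I_l$. The span of each string $h,Dh,\hdots ,D^nh$ is an irreducible $\mathfrak{sl}_2$-module with the given $D$ and the given weights. This defines a locally nilpotent linear operator $U$ on $B$. By $(*)$, multiplication $M\otimes M'\to B$ commutes with $U$ for all finite-dimensional submodules $M,M'$. So $U$ is a derivation. Uniqueness follows by applying $(*)$ to the identity map.
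\end{proof}

\begin{proposition}\label{conjugacy} Let $(D,U)$ and $(D',U')$ be fundamental pairs for $B$ and $B'$. If some $k$-algebra isomorphism $\varphi :B\to B'$ carries $D$ to $D'$, then some $k$-algebra isomorphism carries $(D,U)$ to $(D',U')$.
\end{proposition}

\begin{proof} Write $\varphi=\sum_j\varphi_j$, where $\varphi_j$ is linear of degree $j$. Each $\varphi_j$ intertwines $D$ and $D'$. By $(*)$, $\varphi_j=0$ for $j<0$ and $\varphi_0$ is equivariant. The same holds for $\varphi^{-1}$. Comparing lowest terms shows that $\varphi_0$ is multiplicative, with inverse $(\varphi^{-1})_0$.
\end{proof}

\subsection{Graded Rings}\label{graded}
Let $A$ be a normal $\N$-graded affine $k$-domain such that $A_+=(f_1,\hdots ,f_m)$ has height at least two, with the $f_i$ nonzero and homogeneous. Define the graded $A$-module:
\[
H=H^2_{A_+}(A)=H^1(\Spec (A)\setminus V(A_+),\OO )
\]
Its elements are represented by \v{C}ech cocycles $c_{ij}\in A_{f_if_j}$, and $H_n=0$ for $n\gg 0$. Let $F={\rm frac}(A_0)$, with algebraic closure $\bar{F}$. A subscript $F$ or $\bar{F}$ denotes base change from $A_0$. The canonical module $\omega_A$ is graded as a module of differential forms. We need the following known facts.

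\begin{lemma}\label{vanishing} With this notation:
\begin{itemize}
\item [{\bf (a)}] If $A_0=F$ and $\dim A\ge 3$, then $H_n=0$ for $n<0$.
\item [{\bf (b)}] If each $A_{f_i}$ has rational singularities and $\omega_A$ is free on a generator of degree $e$, then $H_n=0$ for $n>-e$.
\item [{\bf (c)}] Suppose that $A_0=F$ and $A$ is a UFD of dimension two. The elements of $H$ killed by $A_+$ form a one-dimensional graded subspace. If its degree is negative, then $A_{\bar{F}}=\bar{F}[X,Y]^{\Gamma}$, where $X,Y$ are homogeneous of positive rational degrees and $\Gamma\subset SL_2(\bar{F})$ is a finite group preserving degrees.
\end{itemize}
\end{lemma}

\begin{proof} For part (a), divide $A[z_1,\hdots ,z_m]/(z_i^{\deg f_i}-f_i)$ by a minimal prime and normalize. The result $A'$ is graded, with $\deg z_i=1$, and the trace makes $A$ a graded direct summand of $A'$. On the normal projective variety $Z={\rm Proj}(A')$ the sheaf $\OO (1)$ is an ample line bundle. Since $\dim Z\ge 2$, Mumford's theorem \cite{Mumford} gives $H^1(Z,\OO (n))=0$ for $n<0$, and $H_n$ is a summand of this group.

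For part (b), consider the projective birational morphism:
\[
Z={\rm Proj}\Bigl(\bigoplus_{n\ge 0}A_{\ge n}T^n\Bigr)\to\Spec (A)
\]
The variety $Z$ is covered by the spectra of the rings $(A_f)_{\ge 0}$, $f=f_i$. Such a ring is the degree zero part of $A_f[T]$ for $\deg T=-1$, so it has rational singularities by Boutot's theorem \cite{Boutot}. The Grauert--Riemenschneider theorem \cite{GR} now gives $H^1(Z,\omega_Z)=0$. The complement of $\Spec (A_f)$ in its chart is a prime divisor. After inverting the nonzero elements of degree zero, the chart has coordinate ring $\kappa [\tau ]$, with $\kappa$ a field and $\deg\tau>0$, and the divisor is $\tau=0$. So a nonzero homogeneous top form is regular along this divisor exactly when its degree is positive. The \v{C}ech complex of $\omega_Z$ is therefore the positive part of that of $\omega_A$, which proves (b).

For part (c), $A$ is Cohen--Macaulay and $\omega_A$ is free. So $A$ is Gorenstein, and the socle of $H$ is one-dimensional and lies in the top degree of $H$. If that degree is negative, then $A_{\bar{F}}$ has a rational singularity at its vertex \cite{Flenner}. The vertex is then a smooth point or a rational double point, so $A_{\bar{F}}$ is the ring of invariants of the graded regular ring defined by the universal cover of its punctured spectrum; see \cite{Pinkham}.
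\end{proof}

\begin{definition} An $\N$-graded affine UFD $A$ is {\bf Kleinian} if $A_{\bar{F}}\cong\bar{F}[X,Y]^{\Gamma}$ as graded $\bar{F}$-algebras, where $\deg X=\deg Y=1$ and $\Gamma\subset SL_2(\bar{F})$ is finite, possibly trivial.
\end{definition}

If $A$ is Kleinian, then $\dim A=\dim A_0+2$, the module $H_F$ is zero in degrees above $-2$, and $\dim_F(H_F)_{-2}=1$. The free module $\omega_A$ is generated in degree $2$, the degree of $dX\wedge dY$. The basic example with such a kernel comes from the coordinate ring of $SL_2(\bar{F})$:
\begin{equation}\label{model}
\begin{gathered}
C=\bar{F}[X,Y,X',Y']/(X'Y-XY'-1)\\
(D,U)=(X\partial_{X'}+Y\partial_{Y'}\, ,\, X'\partial_X+Y'\partial_Y)
\end{gathered}
\end{equation}
Let $\Gamma$ act in the same way on $(X,Y)$ and on $(X',Y')$. The pair restricts to $C^{\Gamma}$, where $D$ has kernel $\bar{F}[X,Y]^{\Gamma}$ and image ideals $(X,Y)^n\cap\bar{F}[X,Y]^{\Gamma}$. The first of these generates the unit ideal of $C^{\Gamma}$, since $(X,Y)C=C$.

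%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Recognition Theorem}
Recall that $B$ satisfies $(S_3)$ if ${\rm depth}\,B_{\mathfrak{p}}\ge\min (3,{\rm ht}\,\mathfrak{p})$ for every prime $\mathfrak{p}$. This holds for all Cohen--Macaulay rings.

\begin{theorem}\label{main} {\bf (Recognition Theorem)} Let $B$ be an affine UFD over $k$ and let $D\in {\rm LND}(B)$ be nonzero. Assume that $A=\krn D$ is affine, and let $A=\bigoplus_{i\ge 0}A_i$ be an $\N$-grading.
\begin{itemize}
\item [{\bf (a)}] Suppose that $B$ satisfies $(S_3)$. The grading is induced by a fundamental pair $(D,U)$ if and only if $I_n=A_{\ge n}$ for all $n\ge 0$.
\smallskip
\item [{\bf (b)}] Suppose that $B$ has rational singularities and that $A$ is not of the form $A_0[x]$ with $x\in A_1$. If $I_1=A_{\ge 1}$ and $I_2=A_{\ge 2}$, then a positive rational multiple of the grading is induced by a fundamental pair $(D,U)$.
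\end{itemize}
\end{theorem}

For the rest of this section $B$ is an affine UFD, $A$ is affine and $\N$-graded, and $I_1=A_+$. The ring $A_0$ is factorially closed in $A$, so it is an affine UFD whose primes remain prime in $A$ and in $B$. The proof rests on four lemmas.

\subsection{Principal Plinth Ideals}
If $A_+=xA$, then $x$ is a homogeneous prime and $A=A_0[x]$.

\begin{lemma}\label{principal} Suppose that $A_+=xA$.
\begin{itemize}
\item [{\bf (a)}] If the grading is adapted and $\deg x=1$, then $B=A_0[x,y]\cong A_0^{[2]}$ and $D$ belongs to the fundamental pair $(x\partial_y,y\partial_x)$.
\item [{\bf (b)}] If $x\in I_2$, then $B\cong A_0[x,y,z]/(2xz-y^2-q)$, where $q\in A_0$ and $-q$ is not a square, and $D$ belongs to the fundamental pair $(x\partial_y+y\partial_z\, ,\, 2y\partial_x+2z\partial_y)$. In particular, $x\notin I_3$.
\end{itemize}
\end{lemma}

\begin{proof} Part (a) follows from {\it Lemma\,\ref{generators}}.

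For part (b), choose $z$ with $D^2z=x$ and set $y=Dz$. Then $q=2xz-y^2$ lies in $A=A_0\oplus xA$. Changing $z$ by an element of $A$, we may assume that $q\in A_0$. The subring $B'=A_0[x,y,z]$ satisfies $B'_x=B_x=A_x[y]$, so it has the stated presentation. To prove $B'=B$ it suffices to show that the following map is injective:
\[
B'/xB'=A_0[y,z]/(y^2+q)\to B/xB
\]
If $\alpha+\beta y=xb$ with $\alpha,\beta\in A_0$, then $\beta=Db\in I_1\cap A_0=\{0\}$, and then $\alpha\in xA\cap A_0=\{0\}$. So $A_0[y]/(y^2+q)$ embeds in the domain $B/xB$, and $-q$ is not a square. The derivation induced by $D$ kills this subring but not $z$. Hence $z$ is transcendental over it, and the map is injective.
\end{proof}

\subsection{The Class of a Derivation}
Suppose now that $A_+$ is not principal. It is generated by pairwise non-associate homogeneous primes $f_1,\hdots ,f_m$, where $m\ge 2$. Since $f_i\in I_1$ there are $s_i\in B_{f_i}$ with $Ds_i=1$. As the $f_i$ are coprime in $B$:
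\begin{equation}\label{intersection}
B=\bigcap_{i=1}^m A_{f_i}[s_i]
\end{equation}
The cocycle $c_{ij}=s_i-s_j\in A_{f_if_j}$ defines an element $c\in H$, the {\bf class of $D$}. Every cocycle representing $c$ arises from some choice of the $s_i$, and by (\ref{intersection}) the class determines $(B,D)$ up to isomorphism over $A$.

Given $a\in A$, we have $ac=0$ if and only if there are $a_i\in A_{f_i}$ such that $as_i+a_i$ is independent of $i$, that is, if and only if $a\in DB$. Thus the annihilator of $c$ is $A_+$.

\begin{lemma}\label{generic} Suppose that $A_+$ is not principal and $I_2=A_{\ge 2}$. After multiplying all degrees by a positive rational number, $A$ is Kleinian, $B_{\bar{F}}\cong C^{\Gamma}$, and the image of $c$ in $H_F$ is nonzero and homogeneous of degree $-2$. If the given grading is adapted, this number is $1$.
\end{lemma}

\begin{proof} The hypotheses survive localization at $A_0\setminus\{0\}$, so we may assume that $A_0=F$. Fix $N\ge 1$ with $H_{\ge N}=0$. We first show that $c\notin H_{\ge 0}$. Assume the contrary, and choose the $s_i$ so that $c_{ij}\in (A_{f_if_j})_{\ge 0}$.

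Let $a\in A_{\ge N}$. There are power series $\theta_i\in (A_{f_i})_{\ge N}[[\epsilon ]]$ with constant term $a$ such that:
\begin{equation}\label{lifting}
\theta_j=\exp (\epsilon c_{ij})\,\theta_i
\end{equation}
Indeed, if (\ref{lifting}) holds modulo $\epsilon^l$, then the coefficients of $\epsilon^l$ in the differences of the two sides form a cocycle with terms of degree at least $N$. It is a coboundary, so the $\theta_i$ can be corrected to satisfy (\ref{lifting}) modulo $\epsilon^{l+1}$. The series $\sum_nb_n\epsilon^n=\theta_i\exp (\epsilon s_i)$ is independent of $i$. Hence $b_n\in B$ and $D^nb_n=a$. Therefore:
\begin{equation}\label{divisible}
\{0\}\ne A_{\ge N}\subset\bigcap_{n\ge 0}D^nB
\end{equation}

For $e\in\Z$ let $J_e=B\cap (A_{f_i})_{\ge e}[s_i]$. This set is $D$-stable and independent of $i$. Given $b\in J_e\setminus J_{e+1}$, write $b$ as a polynomial in $s_i$ and keep only the degree $e$ part of each coefficient. The leading coefficient of the resulting polynomial is independent of $i$, so it lies in $\bigcap_i(A_{f_i})_e=A_e$. It follows that $B=J_0$, that the $J_e$ are ideals, and that $B/J_1$ is a domain on which the kernel of $D$ is $F$.

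If $D\ne 0$ on $B/J_1$, then $Ds=1$ for some $s\in B/J_1$. The formula
\[
v=D\Bigl(\sum_{l\ge 0}\frac{(-1)^l}{(l+1)!}\,s^{l+1}D^lv\Bigr)
\]
shows that $D$ is surjective on each $J_e/J_{e+1}$, hence on $B/J_N$. Choose $b$ with $Db\in 1+J_N$. Then $b\in s_i+a_i+(A_{f_i})_{\ge N}[s_i]$ for some $a_i\in A_{f_i}$. This gives $c\in H_{\ge N}=0$, which is false. So $D=0$ on $B/J_1$, and $J_1$ is a $D$-stable maximal ideal. Then $D$ is nilpotent on each of the finite-dimensional spaces $B/J_1^l$, and $\bigcap_nD^nB\subset\bigcap_lJ_1^l=\{0\}$. This contradicts (\ref{divisible}).

Thus $c$ has a nonzero component of negative degree. By {\it Lemma\,\ref{vanishing}(a)}, $\dim A=2$. By {\it Lemma\,\ref{vanishing}(c)}, $c$ spans the socle of $H$ and $A_{\bar{F}}=\bar{F}[X,Y]^{\Gamma}$, where $X,Y$ have degrees $p\le q$. The ring $C^{\Gamma}$ is also of the form (\ref{intersection}) over $A_{\bar{F}}$, because the $f_i$ generate its unit ideal, and its class also spans the socle. Hence $B_{\bar{F}}\cong C^{\Gamma}$ over $A_{\bar{F}}$, with the two derivations agreeing up to a nonzero scalar. In particular:
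\begin{equation}\label{powers}
(I_n)_{\bar{F}}=(X,Y)^n\cap A_{\bar{F}}\quad (n\ge 0)
\end{equation}

We claim that $p=q$. If $\Gamma$ is trivial, then (\ref{powers}) and $I_2=A_{\ge 2}$ give $p=q=1$. Suppose that $\Gamma$ has order $e\ge 2$ and $p<q$. Then $\Gamma$ is diagonal and $A_{\bar{F}}=\bar{F}[X^e,XY,Y^e]$. So $A$ has a minimal graded presentation $F[x,y,z]/(\Phi )$ with $\deg z=eq$ and $\deg\Phi=e(p+q)$. Since $\deg z<\deg\Phi<2\deg z$, no pure power of $z$ occurs in $\Phi$. Thus $(x,y)$ is a prime of height one in $A$. It is not principal, since $x,y$ are linearly independent modulo $A_+^2$. This is impossible in a UFD, and the claim follows.

After all degrees are divided by $p$, the ring $A$ is Kleinian and the socle of $H$ has degree $-2$. By (\ref{powers}), a nonzero form of degree $n$ in $X,Y$ which belongs to $A$ lies in $I_n\setminus I_{n+1}$. So $p=1$ if the original grading is adapted.
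\end{proof}

\subsection{Torsion}
In this subsection, torsion means torsion over $A_0$. Suppose that $A$ is Kleinian and $t\in A_0$ is prime. Set $\bar{A}=A/tA$, and let $\tilde{A}\subset {\rm frac}(\bar{A})$ be the ring of regular functions on $\Spec (\bar{A})\setminus V(\bar{A}_+)$.

\begin{lemma}\label{torsion} Let $A$ be any Kleinian UFD. Then $\tilde{A}$ is $\N$-graded and finite over $\bar{A}$, and the kernel of $t$ on $H$ is isomorphic to $\tilde{A}/\bar{A}$ as a graded module. Consequently, $H_n$ is torsion-free for $n<0$.
\end{lemma}

\begin{proof} The ideal $\bar{A}_+$ has height two in the affine domain $\bar{A}$. So $\tilde{A}$ is a graded subring of the normalization of $\bar{A}$, which is $\N$-graded and finite over $\bar{A}$. Since $H^1_{A_+}(A)=0$, the kernel of $t$ on $H$ is $H^1_{A_+}(\bar{A})=\tilde{A}/\bar{A}$. Finally, an $A_0$-module with torsion has a nonzero element killed by a prime.
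\end{proof}

\begin{lemma}\label{S3} If $A$ is Kleinian, its grading is adapted and $B$ satisfies $(S_3)$, then $H$ is torsion-free.
\end{lemma}

\begin{proof} We must show that $\tilde{A}=\bar{A}$ for each prime $t\in A_0$. The ring $\bar{B}=B/tB$ is a domain satisfying $(S_2)$.

Since $I_n\cap tB=tI_n$, any $b\in\mathcal{F}_n$ with $D^nb\in tB$ lies in $\mathcal{F}_{n-1}+tB$. So each nonzero element of $\bar{B}$ has a representative $b\in\mathcal{F}_n$, for some $n$, with $D^nb\notin tB$. It follows that $D$ has kernel $\bar{A}$ and image ideals $\bar{A}_{\ge n}$ on $\bar{B}$.

Let $\tilde{B}\subset {\rm frac}(\bar{B})$ be the ring generated by $\bar{B}$ and $\tilde{A}$. It is finite over $\bar{B}$, and $D$ extends to a locally nilpotent derivation of $\tilde{B}$. Choose $N\ge 1$ with $\tilde{A}_{\ge N}=\bar{A}_{\ge N}$. Then $\bar{A}_{\ge N}\tilde{B}\subset\bar{B}$, so the kernel of $D$ on $\tilde{B}$ is $\tilde{A}$.

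Let $b\in\tilde{B}$ have $\deg_Db=n$, and set $a=D^nb$. Fix a nonzero homogeneous $g\in\bar{A}_{\ge N}$. For every $l\ge 1$ we have $gb^l\in\bar{B}$, so $ga^l\in\bar{A}_{\ge nl}$ by (\ref{product}). Comparing lowest terms as $l\to\infty$ gives $a\in\tilde{A}_{\ge n}$. If $n\ge N$, then $a\in\bar{A}_{\ge n}$, and we can lower $\deg_Db$ by subtracting an element of $\bar{B}$. Therefore:
\[
\tilde{B}=\bar{B}+\krn (D^N|_{\tilde{B}})
\]
The last summand is a finite $\bar{A}$-module, since it has a finite filtration whose quotients are ideals of $\tilde{A}$. So $Q=\tilde{B}/\bar{B}$ is finite over $\bar{A}/\bar{A}_{\ge N}$, hence over $\bar{A}_0$. The ring $\bar{B}/{\rm Ann}(Q)$ embeds in ${\rm End}_{\bar{A}_0}(Q)$, so its dimension is at most $\dim\bar{A}_0=\dim\bar{B}-3$. In particular, $Q$ vanishes at each height one prime of $\bar{B}$. By $(S_2)$, the domain $\bar{B}$ is the intersection of its localizations at these primes. Hence $\tilde{B}=\bar{B}$, and taking kernels gives $\tilde{A}=\bar{A}$.
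\end{proof}

\subsection{Proof of the Recognition Theorem}
Part (b) uses {\it Proposition\,\ref{brackets}} below, whose proof does not depend on {\it Theorem\,\ref{main}}.

\begin{proof}[Proof of Theorem\,\ref{main}] Necessity in part (a) is the Structure Theorem. If $A_+$ is principal, the remaining assertions follow from {\it Lemma\,\ref{principal}}. Assume that it is not. By {\it Lemma\,\ref{generic}} we may assume that $A$ is Kleinian, with no rescaling in part (a), and that every homogeneous component of $c$ of degree other than $-2$ is torsion.

For part (a), {\it Lemma\,\ref{S3}} gives $c\in H_{-2}$. Choose the $s_i$ so that each $c_{ij}$ is homogeneous of degree $-2$. Setting $\deg s_i=-2$ defines compatible gradings of the rings $A_{f_i}[s_i]$. By (\ref{intersection}) we obtain a grading of $B$ which extends that of $A$, and for which $\deg D=2$. Now apply {\it Lemma\,\ref{morozov}}.

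For part (b), each $A_{f_i}$ has rational singularities because $A_{f_i}[s_i]=B_{f_i}$ does. By {\it Lemma\,\ref{vanishing}(b)}, $H_n=0$ for $n>-2$. Together with {\it Lemma\,\ref{torsion}}, this gives $c\in H_{-2}$. By {\it Proposition\,\ref{brackets}}, there is a fundamental pair on an affine UFD with graded kernel $A$ and class $c$. Since $c$ determines $(B,D)$, the proof is finished.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Realization Theorem}

\begin{theorem}\label{realization} {\bf (Realization Theorem)} Let $A\ne A_0$ be an $\N$-graded affine UFD over $k$. There is an affine UFD with a fundamental pair $(D,U)$ such that $\krn D\cong A$ as graded $k$-algebras if and only if one of the following holds.
\begin{enumerate}
\item $A=A_0[x]$ with $x\in A_1$.
\item $A=A_0[x]$ with $x\in A_2$, and some element of $A_0$ is not a square.
\item $A$ is Kleinian.
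\end{enumerate}
\end{theorem}

The main point is existence in case (3). Let $A$ be Kleinian. The alternating $A_0$-biderivations of $A$ form the graded module ${\rm Hom}_A(\Omega^2_{A/A_0},A)$. It is reflexive of rank one, hence free on a homogeneous generator $\pi_0$. Over $\bar{F}$ it is generated by the Jacobian with respect to $X,Y$, so $\deg\pi_0=-2$. A {\bf bracket} is an element $\pi\in A_0\pi_0$.

Given a nonzero bracket $\pi$, rescale $X,Y$ so that $\pi (f,g)=f_Xg_Y-f_Yg_X$, and let $U$ be as in (\ref{model}). For homogeneous $f,g\in\bar{F}(X,Y)$ of degrees $n,l$, Euler's formula gives:
\begin{equation}\label{transvectant}
lg\,Uf-nf\,Ug=\pi (f,g)
\end{equation}
For nonzero $f\in A_n$, $n\ge 1$, set $s_f=Uf/(nf)$. Then $Ds_f=1$, and for nonzero $g\in A_l$, $l\ge 1$:
\begin{equation}\label{cocycle}
s_f-s_g=\frac{\pi (f,g)}{nl\,fg}\in A_{fg}
\end{equation}
This cocycle defines a class $c(\pi )\in H_{-2}$, which depends $A_0$-linearly on $\pi$.

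\begin{proposition}\label{brackets} Let $A$ be a Kleinian UFD.
\begin{itemize}
\item [{\bf (a)}] For each nonzero bracket $\pi$ there is an affine UFD $B$ with a fundamental pair whose graded kernel is $A$ and whose class is $c(\pi )$.
\item [{\bf (b)}] Every element of $H_{-2}$ equals $c(\pi )$ for some bracket $\pi$.
\end{itemize}
\end{proposition}

The formulas (\ref{Ug}) and (\ref{Us}) in the proof have the same shape as those in Zagier's construction of canonical Rankin--Cohen algebras \cite{Zagier}. What has to be shown here is that they involve no denominators from $A_0$.

\begin{proof} For part (a), let $f_1,\hdots ,f_m$ be non-associate homogeneous primes generating $A_+$, set $s_i=s_{f_i}$, and define $B$ by (\ref{intersection}). This is a graded $D$-stable ring with kernel $\bigcap_iA_{f_i}=A$. By (\ref{cocycle}) we have $f_is_i\in B$, so $B_{f_i}=A_{f_i}[s_i]$. Flat base change gives $B_{\bar{F}}=C^{\Gamma}$. Image ideals commute with field extension, so {\it Lemma\,\ref{morozov}} applies to $B_F$. By the uniqueness in that lemma, $U$ restricts to $B_F$.

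We show that $U$ preserves $A_f[s]$, where $f=f_i\in A_n$ and $s=s_i$. The derivation $\partial=\pi (f,\,\cdot\,)/(nf)$ of $\bar{F}(X,Y)$ has degree $-2$, kills $\bar{F}$ and preserves $A_f$. For $g\in\bar{F}(X,Y)$ homogeneous of degree $l$, equation (\ref{transvectant}) says:
\begin{equation}\label{Ug}
Ug=lgs-\partial g
\end{equation}
In particular, $UA_f\subset A_f[s]$. Applying (\ref{Ug}) to $X$ and $\partial X$ gives $0=U^2X=Xs^2+X\,Us+\partial^2X$. Therefore:
\begin{equation}\label{Us}
Us=-s^2-\rho\quad {\rm where}\quad \rho=\frac{\partial^2X}{X}=\partial v+v^2\,\, ,\,\, v=\frac{\partial X}{X}
\end{equation}
Since $U$ preserves $B_F$, we have $\rho\in (A_F)_f$. To see that $\rho\in A_f$ it suffices to show that $\rho$ lies in the discrete valuation ring $\OO=A_{tA}$ for each prime $t\in A_0$.

Let $\OO'$ be a valuation ring over $\OO$ in the finite extension ${\rm frac}(A)(X)$. As the residue characteristic is zero, the strict henselization of $\OO'$ is obtained from that of $\OO$ by adjoining a root $t^{1/e}$. The derivation $\partial$ preserves $\OO$ and kills $t$. So it preserves both henselizations and kills $t^{1/e}$. Since $X$ is a unit times a power of $t^{1/e}$, both $v$ and $\partial v$ lie in $\OO'$. Hence $\rho\in\OO'\cap {\rm frac}(A)=\OO$.

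It follows that $(D,U)$ restricts to a fundamental pair for $B\subset C^{\Gamma}$, and $B$ is affine by {\it Lemma\,\ref{generators}}. Since $f_1,f_2$ are coprime in each of the UFDs $B_{f_i}$, we have $B=B_{f_1}\cap B_{f_2}$. Thus $f_1B=B\cap f_1B_{f_2}$ is a prime ideal, and $B$ is a UFD by Nagata's criterion.

For part (b), $H_{-2}$ is torsion-free of rank one by {\it Lemma\,\ref{torsion}}, and $c(\pi_0)\ne 0$ by part (a). So each element of $H_{-2}$ has the form $\delta c(\pi_0)$ with $\delta\in F$. Suppose that $\delta\notin A_0$. After localizing $A_0$ at a prime $t$ in the denominator of $\delta$, we may assume that $A_0$ is a discrete valuation ring and $c(\pi_0)\in tH$.

Choose $f,g\in A_n$, $n\ge 1$, lifting a system of parameters of $A/tA$. By Nakayama's lemma in each degree, $A$ is finite over $P=A_0[f,g]\cong A_0^{[2]}$, say of rank $d$. The generic fiber of $A$ over $A_0$ is normal and the special fiber is reduced, so $A$ is smooth over $A_0$ at each of its height one primes. At such a prime $J=\pi_0(f,g)$ is a Jacobian determinant of $f,g$, and hence generates the different of $A$ over $P$. Therefore $a\mapsto {\rm Tr}(a/J)$ is a $P$-linear map $A\to P$. The induced map $H=H^2_{(f,g)}(A)\to H^2_{(f,g)}(P)$ sends:
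\[
c(\pi_0)=\Bigl[\frac{J}{n^2fg}\Bigr]\,\longmapsto\,\frac{d}{n^2}\Bigl[\frac{1}{fg}\Bigr]
\]
The class $[1/(fg)]$ is part of an $A_0$-basis of $H^2_{(f,g)}(P)$, so it is not divisible by $t$. This contradiction shows that $\delta\in A_0$.
\end{proof}

\begin{proof}[Proof of Theorem\,\ref{realization}] Necessity follows from the Structure Theorem, {\it Lemma\,\ref{principal}} and {\it Lemma\,\ref{generic}}. For sufficiency in cases (1) and (2), use the rings of {\it Lemma\,\ref{principal}}. The second of these is a UFD by Nagata's criterion, since $x$ is prime when $-q$ is not a square. Case (3) is {\it Proposition\,\ref{brackets}(a)}.
\end{proof}

\begin{corollary} Let $k$ be algebraically closed. The factorial affine threefolds over $k$ with trivial units and a nontrivial $SL_2(k)$-action are $\A^3_k$, the hypersurfaces $2xz-y^2=q(t)$ with $q\in k[t]$ not a square, $SL_2(k)$, and the quotient of $SL_2(k)$ by the binary icosahedral group. All are smooth, except the hypersurfaces for which $q$ has a multiple root.
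\end{corollary}

\begin{proof} If $A_+$ is principal, then $A_0$ is a one-dimensional affine UFD with trivial units, so $A_0=k[t]$. {\it Lemma\,\ref{principal}} gives the first two cases, which also appear in \cite{F}, Proposition 6.2. Otherwise $A_0=k$ and $B\cong C^{\Gamma}$ by {\it Lemma\,\ref{generic}}. The class group of $C^{\Gamma}$ is ${\rm Hom}(\Gamma ,k^*)$, and it vanishes exactly when $\Gamma$ is trivial or binary icosahedral. The Jacobian criterion gives the last assertion.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Examples}\label{examples}
\subsection{A Smooth Surface}\label{surface}
Factoriality cannot be omitted from either part of {\it Theorem\,\ref{main}}. Let $z=xs^3+s\in k[x,s]$, and consider the Danilov--Gizatullin surface with coordinate ring $B=k[x,xs,xs^2,z]$. The derivation $D=\partial_s$ restricts to $B$, with kernel $A=k[x]$. Set $\deg x=3$.

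Put $r=1/s$ and $w=xs^2=zr-1$. Then $B\subset k[z,r]$. We have $B_{w+1}=k[x,s]_{w+1}$ and $B_w=k[z,r]_w$, so $B$ is smooth. Since $D^3z=6x$, we have $A_{\ge n}\subset I_n$. As a Laurent polynomial in $s$, the monomial $z^ir^j$ has leading term $x^is^{3i-j}$, and these leading terms are distinct. Hence $I_n\subset A_{\ge n}$, and the grading is adapted.

If $D$ were fundamental, then $A$ would be generated in degree $3$ for the induced grading, because $I_1=I_3\ne I_4$. Among the normal $SL_2(k)$-surfaces with trivial units (\cite{F}, Theorem 4.5), only the cone over the twisted cubic has this property. That cone is singular, so $D$ is not fundamental.

\subsection{A Factorial Counterexample}
The condition $(S_3)$ cannot be omitted from {\it Theorem\,\ref{main}(a)}. We begin with a graded UFD which is not Cohen--Macaulay, obtained in the standard way as a section ring (compare \cite{Mori}). We then twist a fundamental derivation by a cohomology class of this ring.

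\begin{proposition}\label{counterexample} Over a purely transcendental extension $K$ of $k$ there is a six-dimensional affine UFD with a locally nilpotent derivation which is not fundamental, although its kernel is affine and has an adapted grading.
\end{proposition}

\begin{proof}
{\it Step 1: The base ring.} Over $L=k(p_1,q_1,p_2,q_2)$ let $E_i$ be the elliptic curve $\eta_i^2=\xi_i^3+p_i\xi_i+q_i$. The complement of the two axes in $E_1\times E_2$ has as coordinate ring a localization of $k[\xi_1,\eta_1,p_1,\xi_2,\eta_2,p_2]$. So the axes generate the Picard group, and they are independent by intersection theory. Using the involution which exchanges the indices, $E_1\times E_2$ descends to a projective surface $W$ over the field:
\[
K_0=k\bigl(p_1+p_2\, ,\, q_1+q_2\, ,\, (p_1-p_2)^2,\, (q_1-q_2)/(p_1-p_2)\bigr)
\]
Then ${\rm Pic}(W)=\Z\Theta$, where the ample divisor $\Theta$ is the sum of the axes. Hence $R=\bigoplus_{n\ge 0}H^0(W,n\Theta )$ is a UFD of dimension three. We refer to its grading, and to the gradings derived from it, as the {\it weight}. By the K\"unneth formula, $H^2_{R_+}(R)=H^1(W,\OO )\ne 0$ is concentrated in weight $0$, and $H^3_{R_+}(R)$ is zero in positive weights.

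Since $|2\Theta |$ has no base points, $R$ has a system of parameters $g_1,g_2,g_3$ of weight $2$. Let $u=(u_{ij})$ be a $3\times 3$ matrix of indeterminates, let $R'=R[u,\det (u)^{-1}]$, and define:
\[
S'=R'[a_1,a_2,a_3]\big/\bigl(g_i-\textstyle\sum_ju_{ij}a_j^2\,\, ;\,\, 1\le i\le 3\bigr)
\]
This ring is free over $R'$ on the squarefree monomials in the $a_j$. The elements $a_1^2,a_2^2$ generate an ideal of height two in the normal domain $R'$, so $a_1,a_2$ is a regular sequence in $S'$. Solving for the $u_{i1}$ shows that $S'_{a_1}$ is a localization of a polynomial ring over $R$. Solving for the $u_{i2}$ shows the same for $(S'/a_1S')_{a_2}$. So $S'$ is a domain, $a_1$ is prime, and $S'$ is a UFD by Nagata's criterion.

Let $K=K_0(u)$ and $S=S'\otimes_{K_0[u]}K$, with each $a_j$ of weight $1$. Let $V\subset\Spec (S)$ be the union of the open sets $V_j=\{ a_j\ne 0\}$, and set $M^i=H^i(V,\OO )=H^{i+1}_{R_+}(R)\otimes_RS$. Then $M^2$ is zero in weights above $3$, and:
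\[
M^1=H^1(W,\OO )\otimes_{K_0}K[a_1,a_2,a_3]/(a_1^2,a_2^2,a_3^2)
\]
Fix a nonzero $\gamma_0\in H^1(W,\OO )$, and let $\gamma=a_1a_2a_3\gamma_0\in M^1$. Represent $\gamma$ by a cocycle $(\gamma_{ij})$ of weight $3$.

\smallskip
{\it Step 2: The kernel.} Let $x=(x_1,x_2,x_3)$ be variables of degree $1$ and weight $0$. Set $\ell=\sum_ja_jx_j$, $\mathcal{A}=\OO_V[x]/(\ell )$ and $A=H^0(V,\mathcal{A})$. So $A$ is graded by degree, with $A_0=S$. There is an exact sequence
\[
S[x]\to A\to M^1[x]\xrightarrow{\ \ell\ }M^1[x]\to H^1(V,\mathcal{A})\to M^2[x]
\]
in which the two connecting maps lower the weight by $1$. It has the following consequences.
\begin{enumerate}
\item $A$ is a finite $S[x]$-module, hence affine.
\item $H^1(V,\mathcal{A})$ is zero in weights above $4$.
\item Elements of $A$ of weight at most $1$ come from $S[x]$, because $\ell$ is injective on the weight zero part of $M^1[x]$. In particular, $A$ has no negative weights.
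\item $\gamma A_+=0$ in $H^1(V,\mathcal{A})$. For elements of weight at least $2$ this follows from (2). For the others it follows from (3), since $x_1\gamma=\ell a_2a_3\gamma_0$, and similarly for $x_2,x_3$.
\end{enumerate}

\smallskip
{\it Step 3: The twist.} Let $\mathcal{C}=\OO_V[x,y]/(x\times y-a)$, where $y=(y_1,y_2,y_3)$, $a=(a_1,a_2,a_3)$ and $\times$ is the cross product. Over $V_3$ one can eliminate $x_3$ and $y_3$, leaving the single relation $x_1y_2-x_2y_1=a_3$. In this way $\mathcal{C}(V_j)\cong S_{a_j}\otimes_KK[SL_2]$ for each $j$. The pair $(D,U)=(\sum x_i\partial_{y_i},\sum y_i\partial_{x_i})$ is fundamental, with $\krn D=\mathcal{A}$. The isotypic decomposition identifies $\mathcal{C}$, as an $\OO_V$-module, with $\bigoplus_n\mathcal{A}_n[\epsilon ]/(\epsilon^{n+1})$, where $D$ acts as $\epsilon$.

Reglue the algebras $\mathcal{C}|_{V_j}$ by the automorphisms $\exp (\gamma_{ij}D)$. This gives a sheaf of algebras $\mathcal{B}=\bigoplus_n\mathcal{B}^{(n)}$. The derivation $D$ acts on $B=H^0(V,\mathcal{B})$ with kernel $A$. A section of $\mathcal{B}^{(n)}$ is a family $\theta_j\in\mathcal{A}_n(V_j)[\epsilon ]/(\epsilon^{n+1})$ with $\theta_j=\exp (\epsilon\gamma_{ij})\theta_i$. Since $D^{n+1}$ kills $\mathcal{B}^{(n)}$, we have $I_n\subset A_{\ge n}$ for all $n$.

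Conversely, let $f\in A_n$ have weight $w\ge 0$, where $n\ge 1$. As in (\ref{lifting}), we construct such a family with constant term $f$ one coefficient at a time, the coefficient of $\epsilon^l$ having weight $w+3l$. The obstruction at step $l$ lies in the weight $w+3l$ part of $H^1(V,\mathcal{A})$. For $l=1$ it is $\pm\gamma f$, which is zero by (4). For $l\ge 2$ it is zero by (2). Hence $f\in I_n$, and the grading is adapted.

By {\it Lemma\,\ref{generators}}, $B$ is affine, and it has dimension $6$. The rings $B_{a_j}\cong S_{a_j}\otimes_KK[SL_2]$ are UFDs and $B=B_{a_1}\cap B_{a_2}$. So $a_1B=B\cap a_1B_{a_2}$ is prime, and $B$ is a UFD.

\smallskip
{\it Step 4: The derivation is not fundamental.} Let $\sigma=\prod (1+e)$, where $e$ runs through a finite set of generators of $S$ of positive weight. Then $S_{\sigma}$ is generated by units, and $\gamma\ne 0$ in $M^1_{\sigma}$. The affine UFD $B_{\sigma}$ has kernel $A_{\sigma}$, whose grading is still adapted.

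Suppose that $(D,U')$ is a fundamental pair for $B_{\sigma}$, inducing any grading. Since $U'$ kills units, $U'$ and $E=[D,U']$ are $S_{\sigma}$-linear. By the Structure Theorem $E$ is bijective on $I_1$, so $U'E^{-1}$ is an $S_{\sigma}$-linear right inverse of $D$ on $I_1$. Restrict it to $(A_1)_{\sigma}$ and project to the sections of $\mathcal{B}^{(1)}$. This splits the sequence
\[
0\to\mathcal{A}_1\to\mathcal{B}^{(1)}\xrightarrow{\ D\ }\mathcal{A}_1\to 0
\]
over $V\cap\{\sigma\ne 0\}$. But $\mathcal{A}_1$ is locally free of rank two and the class of this extension is $\pm\gamma\cdot {\rm id}$, whose trace is $\pm 2\gamma\ne 0$. So $D$ is not fundamental on $B_{\sigma}$.
\end{proof}

\begin{remark} Spreading out gives an example over $k$ itself, of larger dimension. Let $T\subset K$ be a polynomial ring over $k$ with one element inverted, such that ${\rm frac}(T)=K$. Let $A_T$ be generated over $T$ by finitely many homogeneous generators $f_i$ of $A_{\sigma}$, and let $B_T$ be generated by the corresponding elements $D^jh_i$ of {\it Lemma\,\ref{generators}}. Their leading forms for $\deg_D$ generate $\bigoplus_n(A_T)_{\ge n}$, with finitely many relations, and each relation lifts to $B_{\sigma}$. After localizing $T$ further these lifts are defined over $T$, and then $D$ has kernel $A_T$ and image ideals $(A_T)_{\ge n}$ on $B_T$.

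The units of $B_{\sigma}$ lie in $S_{\sigma}$, which has a $K$-point, so $B_{\sigma}$ is geometrically integral. We may therefore also assume that $B_T$ is flat over $T$ with integral fibers, and that $T$ is generated by units. Then $B_T$ is a UFD by Nagata's criterion. Any fundamental pair $(D,U')$ for $B_T$ would be $T$-linear, and would extend to $B_{\sigma}$.
\end{remark}

\subsection{The Exceptional Case}
Let $d\ge 3$ and $D=x\partial_y+dy^{d-1}\partial_z$ on $B=k[x,y,z]$. Set $w=xz-y^d$. The monomials $y^iz^j$ with $i<d$ form a basis of $B$ over $k[x,w]$, and $D^{i+dj}(y^iz^j)\in k^*x^{i+(d-1)j}$. So $A=k[x,w]$ and $I_n=x^{n-\lfloor n/d\rfloor}A$.

For $\deg (x,w)=(1,0)$ we have $I_n=A_{\ge n}$ whenever $n<d$. In an adapted grading $x$ would be homogeneous of degree $1$, forcing $I_d=x^dA$. Hence $D$ is not fundamental. So the exception in {\it Theorem\,\ref{main}(b)} cannot be removed by checking any fixed number of image ideals.

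\subsection{The Second Image Ideal}
Let $B=k[x,y,z,v]$, $u=2xz-y^2$ and $D=x\partial_y+y\partial_z+u\partial_v$. By the Extension Theorem of \cite{F} (see Example 7.7 there), $A=k[x,u,p,w]$, where:
\[
p=uy-xv\,\, ,\quad w=u^2z-uyv+{\textstyle\frac{1}{2}}xv^2\,\, ,\quad 2xw=p^2+u^3
\]
We have $B=A_x[y/x]\cap A_u[v/u]$ and $y/x-v/u=p/(xu)$. So $I_1$ consists of the $a\in A$ with $ap\in (x,u)$, that is, $I_1=(x,u,p)$. Thus $I_1=A_+$ for the grading $\deg (x,u,p,w)=(6,2,3,0)$.

By Panyushev's theorem \cite{Panyushev}, every $SL_2$-action on affine $4$-space over $\bar{k}$ is linearizable. The kernel of a nontrivial linear action is either a polynomial ring or, for binary cubics, a hypersurface singular along a line (\cite{F}, Section 8). Since $A$ has an isolated singular point, $D$ is not fundamental. So the condition on $I_2$ cannot be omitted from {\it Theorem\,\ref{main}(b)}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

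\section{Further Directions}
\subsection{Finite generation} The Recognition Theorem takes both conclusions of {\it Theorem\,\ref{structure}} as hypotheses. We have not decided whether one of them is redundant.

\begin{question} If a locally nilpotent derivation of $k^{[n]}$ has a kernel with an adapted grading, must this kernel be finitely generated?
\end{question}

\subsection{Small dimensions} When $\dim B\le 3$ the condition $(S_3)$ is not needed, since $A_0$ is a field in the Kleinian case. By {\it Proposition\,\ref{counterexample}} it is needed in dimension six over suitable fields.

\begin{question} Does {\it Theorem\,\ref{main}(a)} hold for all affine UFDs of dimension four or five?
\end{question}

\end{document}
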